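\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\sf K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\q}{{\sf q}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsnr}{{\text{\footnotesize{SNR}}}}
\newcommand{\eop}{\hfill$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Number of Mass Points of the Optimal Input for Training-Based Transmissions over Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the support size of the capacity-achieving input is studied for peak-power-limited, training-based communication over Rayleigh block fading channels. Gursoy proved that the optimal input magnitude takes finitely many values, but did not estimate their number. This number is shown here to grow at least linearly with the signal-to-noise ratio ($\tsnr$), for every block length and for a fixed or optimized fraction of pilot power. Hence, the $\tsnr^{2/3}$ law recently established for the unfaded Gaussian channel does not hold for this channel.

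Inputs that operate close to capacity are also considered. If $\kappa$ denotes the $\tsnr$ of the pilot, the least number of magnitudes needed to come within $\eps$ nats of capacity is shown to have the exact order $\sqrt{\kappa}\log(1/\eps)$ for $e^{-\sqrt\kappa}\le\eps\le1/\kappa$. For the exact optimizer, an upper bound $\exp(O(\sqrt\kappa))$ is obtained. Whether linear growth is its exact order is left open.
\end{abstract}

\section{Introduction}

Peak power limitations typically force capacity-achieving inputs to be discrete. Smith \cite{Smith} discovered this for the scalar Gaussian channel. Discreteness was later proven for noncoherent Rayleigh fading under an average power constraint \cite{Abou}, for Rician fading \cite{Rician}, and for a class of conditionally Gaussian channels \cite{Chan}. Gursoy \cite{Gursoy} treated the practically important case in which the receiver estimates the fading from a pilot symbol. He showed that the optimal data vector is isotropic and that its magnitude has finitely many mass points \cite[Theorems 3 and 6]{Gursoy}, and he observed numerically that one mass point suffices at low-to-medium $\tsnr$. His proof is by contradiction and gives no estimate of the number of mass points.

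For the unfaded Gaussian channel with peak amplitude $A$, this number is now understood. Dytso \emph{et al.} \cite{DYPS} placed it between orders $A$ and $A^2$, and Wang \emph{et al.} \cite{WBD} raised the lower bound to $A\sqrt{\log A}$. The order $A^{4/3}$ was predicted in \cite{Mattingly} and \cite{Abbott}. Recently, Firdaus \emph{et al.} \cite{FBD} proved a lower bound of this order, and Fan \emph{et al.} \cite{Fan} and Li \cite{Li} obtained the exact asymptotics. In terms of $\tsnr=A^2$, the count grows as $\tsnr^{2/3}$. Barletta and Dytso \cite{BD} bounded the support size of nearly optimal inputs for the same channel.

Less is known in the presence of fading. Cardinality bounds for the memoryless noncoherent Rayleigh channel are given in \cite{Favano}, where the output can be reduced to one real variable. With training, the receiver also observes a channel estimate of random quality, and we are not aware of any earlier bound. The Gaussian arguments do not apply directly. They compare the optimal output with a constant density, which in that channel is exponentially accurate away from the peak level. Here, deep fades carry the influence of the peak constraint to all magnitudes, and the comparison density has to be constructed.

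This paper makes the following contributions:
\begin{itemize}
\item We prove that the optimal magnitude has at least $c\,\tsnr$ mass points at high $\tsnr$. The same order is found in every fixed interval of admissible normalized magnitudes. The bound remains valid when the pilot power is optimized and when the data are interleaved.
\item We determine, up to constant factors, how many magnitudes are needed to come within $\eps$ of capacity, down to exponentially small $\eps$.
\item We make the finiteness theorem of \cite{Gursoy} quantitative at high $\tsnr$ with the upper bound $\exp(C\sqrt{\tsnr})$. This does not match our lower bound.
\end{itemize}

Section \ref{sec:model} gives the channel model, and Section \ref{sec:training} describes training and the optimality condition. Section \ref{sec:main} contains the results, and Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

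\section{Channel Model}\label{sec:model}

A block of $m\ge2$ symbols is received as
\begin{gather}
\y=h\x+\mathbf{n},\qquad h\sim\CN(0,\gamma^2),\quad \mathbf{n}\sim\CN(0,N_0\I).
\end{gather}
The fading and the noise are independent of each other and from block to block, and their realizations are unknown at both ends. The input satisfies $\|\x\|^2\le mP$ almost surely, and $\tsnr=\gamma^2P/N_0$. Logarithms are natural, and $n=m-1$.

\section{Training-Based Transmission and the Optimality Condition}\label{sec:training}

As in \cite{Gursoy}, the first symbol is a pilot of energy $\delta mP$, where $0<\delta<1$. The other $n$ symbols form the data vector $\x_d$, which is received as $\y_d$. Define
\begin{gather}
\kappa=\delta m\,\tsnr,\qquad L=\frac{(1-\delta)m\,\tsnr}{1+\kappa}.
\end{gather}
The minimum mean-square-error estimate $\hat h$ has error variance $\tilde\gamma^2=\gamma^2/(1+\kappa)$, and $\K=|\hat h|^2/\tilde\gamma^2$ is exponential with mean $\kappa$. With $\bu=\tilde\gamma\x_d/\sqrt{N_0}$ and $\bw=\tilde\gamma\y_d/(\hat h\sqrt{N_0})$, the channel becomes
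\begin{gather}\label{eq:channel}
\bw\,|\,\bu,\K\ \sim\ \CN\big(\bu,(\I+\bu\bu^\dagger)/\K\big),\qquad r=\|\bu\|\le\sqrt L .
\end{gather}
By \cite[Theorem 3]{Gursoy}, $\bu$ may be taken isotropic, so an input is a distribution $F$ of $r$. Let $I(F)=I(\bu;\bw|\K)$, and let $I^*$ be its maximum in nats per block. Put
\begin{gather}
I_0=nE\Big\{\log\frac{\K}{\pi e}\Big\},\qquad Z=\int_{\|\bu\|^2\le L}\frac{d\bu}{1+\|\bu\|^2},\qquad \Delta=I_0+\log Z-I^* .
\end{gather}
By \cite[Theorem 5]{Gursoy}, an optimal $F$ exists, and its output density $\q_\K(\bw)$ satisfies the Kuhn-Tucker condition
\begin{gather}\label{eq:kt}
\Phi(r):=E\{\log(Z\q_\K(\bw))\,|\,r\}+\log(1+r^2)-\Delta\ \ge\ 0,\qquad 0\le r\le\sqrt L,
\end{gather}
with equality on the support of $F$. Throughout, $F$ is any optimal input. For another input $F'$, with $Q'$ and $Q$ the respective laws of $(\K,\bw)$, the definition of mutual information gives
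\begin{gather}\label{eq:gap}
I^*-I(F')=\int\Phi\,dF'+D(Q'\|Q).
\end{gather}

For fixed $\delta$, high $\tsnr$ means $\kappa\to\infty$ and $L\to(1-\delta)/\delta$. We therefore fix $0<r_1<r_2$ and $L_{\max}$, and assume that $r_2^2\le L\le L_{\max}$ and that $\kappa$ is sufficiently large. Positive constants $c,C$ depend only on $n,r_1,r_2,L_{\max}$ and may change from line to line.

Two bounds follow directly from (\ref{eq:channel}). The output density of every admissible input satisfies
\begin{gather}\label{eq:logq}
|\log\q_\K(\bw)|\le C(1+|\log\K|+\K+\K\|\bw\|^2).
\end{gather}
Also, for $\bu=r\mathbf e_1$, the conditional density
\[
f_\K(\bw|r)=\frac{\K^n}{\pi^n(1+r^2)}\exp\Big(-\K\,\frac{(\Re w_1-r)^2+(\Im w_1)^2}{1+r^2}-\K\sum_{j\ge2}|w_j|^2\Big)
\]
is holomorphic in $r$. For $|\Re r|\le\sqrt L+2$ and $|\Im r|\le c$, it obeys
\begin{gather}\label{eq:fcomplex}
|f_\K(\bw|r)|\le C\K^n\exp\big(-c\K\|\bw-(\Re r)\mathbf e_1\|^2+C\K(\Im r)^2\big).
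\end{gather}

\section{Number of Mass Points in the Presence of Peak Power Limitations}\label{sec:main}

Let $N$ be the number of mass points of $F$. Let $N_\eps$ be the least support size of an input $F'$ with $I(F')\ge I^*-\eps$.

\subsection{Capacity at High $\tsnr$}

We first need a coarse description of the optimal output. Let $\vartheta(s)=C_0e^{-|s|}-\max\{s,0\}$, where $C_0$ is a large constant, and define
\[
\q^0_\K(\bw)=\frac{\exp\vartheta\big(\sqrt\K(\|\bw\|-\sqrt L)\big)}{1+\|\bw\|^2}\quad(\K\ge1),\qquad
\q^0_\K(\bw)=\K^ne^{-\K\|\bw\|^2}\quad(\K<1).
\]

\begin{proposition}\label{prop:cap}
We have $I^*=I_0+\log Z+O(\kappa^{-1/2})$ and
\begin{gather}\label{eq:hell}
E_\K\int\Big(\sqrt{Z\q_\K}-\sqrt{\q^0_\K}\Big)^2d\bw\le C\kappa^{-1/2}.
\end{gather}
\end{proposition}

\emph{Proof}: See Appendix \ref{app:cap}.

\subsection{Lower Bound}

The following is our main result.

\begin{theorem}\label{thm:lower}
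Let $0\le\eps\le1/\kappa$. Every input $F'$ with $I(F')\ge I^*-\eps$ has at least
\begin{gather}
c\sqrt\kappa\,\min\{\log(1/\eps),\sqrt\kappa\}
\end{gather}
support points in $[r_1,r_2]$. In particular, $N\ge c\kappa$.
\end{theorem}

\emph{Proof}: See Appendices \ref{app:local}--\ref{app:final}.

The exponent can be understood as follows. In units of the noise, the range of magnitudes has length of order $\sqrt\kappa$. Without fading, an input ripple of frequency $\omega$ changes the mutual information in proportion to $e^{-\omega^2}$. With fading, this factor becomes $\int_0^\infty e^{-T-\omega^2/T}dT$, which decays only like $e^{-2|\omega|}$ because rare strong channels resolve fine detail. We show that the optimal input differs from an analytic density by an error whose effect is $e^{-c\sqrt\kappa}$. This forces ripple frequencies of order $\sqrt\kappa$, and hence of order $\kappa$ mass points.

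The proof alternates two steps. The first tests (\ref{eq:kt}) against a weighted difference between the input and the current analytic density, and improves the estimate at high frequencies. The second rebuilds the analytic density, including the effect of deep fades, by running the Blahut--Arimoto iteration \cite{Blahut}, \cite{Arimoto} in the complex plane. Weighted tests of the Kuhn-Tucker condition, and the passage from flatness to support points, are used for the unfaded channel in \cite{FBD} and \cite[Section 3]{Fan}. Our wave packet estimate is an elementary form of the exponentially weighted estimates of analytic microlocal analysis \cite{Martinez}.

\subsection{Upper Bounds}

The next proof uses Jensen's formula, as in \cite{DYPS}, and the standard device of moment matching; see \cite{BD} for the Gaussian counterpart of the second bound.

\begin{theorem}\label{thm:upper}
We have $N\le e^{C\sqrt\kappa}$, and $N_\eps\le C\sqrt\kappa\log(1/\eps)$ for $0<\eps\le1/\kappa$. Consequently,
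\begin{gather}\label{eq:twosided}
c\sqrt\kappa\log(1/\eps)\le N_\eps\le C\sqrt\kappa\log(1/\eps),\qquad e^{-\sqrt\kappa}\le\eps\le1/\kappa .
\end{gather}
\end{theorem}

\emph{Proof}: Let $\tau=c/\sqrt\kappa$. By (\ref{eq:logq}) and (\ref{eq:fcomplex}), for any admissible output density $\q'$, the function $E\{\log\q'_\K(\bw)|r\}$ is holomorphic and $O(\kappa)$ on all discs of radius $\tau$ centered in $[0,\sqrt L+1]$. In particular, $|\Phi|\le C_1\kappa$ there.

We have $\log\q_\K(\bw)\le n\log\K-\K(\|\bw\|-\sqrt L)_+^2/(1+L)$, so Jensen's inequality gives $\Phi(\sqrt L+1)\le-c\kappa$. Define
\[
\theta(r)=\log\Big(eC_1\kappa\big/\max_{|z-r|\le\tau/8}|\Phi(z)|\Big).
\]
Then $\theta(\sqrt L+1)\le C$. The three-circles theorem with radii $\tau/8,\tau/4,\tau$ gives $\theta(r')\le\frac32\theta(r)$ when $|r-r'|\le\tau/8$. Hence $\theta\le e^{C\sqrt\kappa}$ on $[0,\sqrt L]$. By Jensen's formula, $\Phi$ has at most $C\theta(r)$ zeros within $\tau/8$ of $r$. All mass points are zeros of $\Phi$, which proves the first bound.

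Next, divide $[0,\sqrt L]$ into $O(\sqrt\kappa)$ intervals of length at most $\tau$. On each, use Carath\'eodory's theorem to replace $F$ by at most $k+1$ atoms with the same moments of orders $0,\dots,k$. Call the result $F'$. Since $\int\Phi\,dF=0$, adding $D(Q\|Q')\ge0$ to (\ref{eq:gap}) gives
\[
I^*-I(F')\le\int\big(\Phi(r)+E\{\log(\q'_\K/\q_\K)|r\}\big)\,d(F'-F)(r)\le C\kappa2^{-k},
\]
by Taylor expansion about the midpoints. Take $k=\lceil C\log(1/\eps)\rceil$. Theorem \ref{thm:lower} supplies the lower bound in (\ref{eq:twosided}). \eop

Note that (\ref{eq:twosided}) gives $N_\eps=\Theta(\kappa)$ at $\eps=e^{-\sqrt\kappa}$. Thus, any bound on $N$ larger than linear would have to exploit differences in mutual information below this level.

\subsection{Optimal Power Allocation and Interleaving}

\begin{corollary}
Fix $m\ge2$. For all sufficiently large $\tsnr$,
\begin{gather}\label{eq:snr}
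c\,\tsnr\le N\le e^{C\sqrt{\tsnr}}
\end{gather}
in each of the following cases: (i) $\delta$ is fixed; (ii) $\delta$ maximizes the capacity; (iii) the data are ideally interleaved under a per-symbol peak constraint, with any number $1\le l<m$ of pilots, as in \cite[Theorem 8]{Gursoy}. The constants depend on $m$, and in case (i) also on $\delta$.
\end{corollary}

\emph{Proof}: Case (i) is immediate. Case (iii) is (\ref{eq:channel}) with $n=1$, $\kappa=l\,\tsnr$ and $L=\tsnr/(1+\kappa)$.

For (ii), it suffices to keep $\delta$ away from $0$ and $1$. Normalize $\gamma=N_0=1$ and let $P_1=1+m\,\tsnr$. At $\delta=1/2$, Proposition \ref{prop:cap} gives $I^*\ge n\log P_1-C$. Revealing $h$ to the receiver gives $I^*\le n\log P_1+n\log(1-\delta+1/P_1)$, which excludes $\delta\to1$. Also, bounding the output entropy by the sum of the pilot and data entropies,
\[
I^*\le\log(1+\kappa)+h(\y_d)-E\{\log(1+\kappa+\|\x_d\|^2)\}+C .
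\]
Bound $h(\y_d)$ by its cross-entropy with the density proportional to $(1+\kappa+\|\y\|^2)^{-1}e^{-\|\y\|^2/P_1}$. The normalizing constant is at most $CP_1^{n-1}(1+\log(1/\theta))$, where $\theta=(1+\kappa)/P_1\le\delta+1/P_1$. Jensen's inequality then yields $I^*\le n\log P_1+\log[\theta(1+\log(1/\theta))]+C$, which excludes $\delta\to0$. \eop

\section{Conclusion}\label{sec:conc}

We have shown that the optimal magnitude in peak-limited, training-based transmission has at least $c\,\tsnr$ mass points, in contrast to the order $\tsnr^{2/3}$ of the unfaded channel. We have also found the exact order of the number of magnitudes needed by nearly optimal inputs, down to the capacity gap $e^{-\sqrt\kappa}$.

We expect that $N=\Theta(\tsnr)$, but we have not proven the matching upper bound, and the gap in (\ref{eq:snr}) is large. The sharp Gaussian results use the total positivity of the Gaussian kernel, for which we know no substitute after averaging over $\K$. Our constants are also too crude to be of numerical use.

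\appendix

\subsection{Proof of Proposition \ref{prop:cap}}\label{app:cap}

Write $\bw=\bu+\z/\sqrt\K$, where $\z\sim\CN(0,\I+\bu\bu^\dagger)$ is independent of $\K$. Note that $E\{\K^{-1/2}\}=\sqrt{\pi/\kappa}$, and that $\log(1+\|\bw\|^2)$ and $(\I+\bw\bw^\dagger)^{-1}$ are Lipschitz in $\bw$.

Let $\bu$ have density $Z^{-1}(1+\|\bu\|^2)^{-1}$ on the admissible ball. The variational bound \cite{BA} with the backward channel $\CN(\bw,(\I+\bw\bw^\dagger)/\K)$ gives
\begin{align*}
I^*&\ge h(\bu)+E\big\{n\log(\K/\pi)-\log(1+\|\bw\|^2)-\z^\dagger(\I+\bw\bw^\dagger)^{-1}\z\big\}\\
&\ge\log Z+I_0-C\kappa^{-1/2}.
\end{align*}
Thus $\Delta\le C\kappa^{-1/2}$.

For the converse we adapt the duality bound of McKellips \cite{McKellips}. Let $\K\ge1$ and $d=\sqrt\K(\sqrt L-r)\ge0$. The argument of $\vartheta$ in $\q^0_\K$ is within $\|\z\|$ of $-d$. Hence
\[
E\{\vartheta\,|\,r,\K\}\ge e^{-d}\big(C_0E\{e^{-\|\z\|}\}-E\{e^{\|\z\|}\}\big)\ge0
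\]
for large $C_0$. Also, $\int\q^0_\K\le Z+C\K^{-1/2}$. The event $\K<1$ contributes $O(1/\kappa)$ to the averages below, so
\[
E\{\log\q^0_\K(\bw)|r\}\ge-\log(1+r^2)-C\kappa^{-1/2},\qquad E_\K\int\q^0_\K\le Z+C\kappa^{-1/2}.
\]
Since $I^*=I_0-E\{\log\q_\K(\bw)\}-E\{\log(1+r^2)\}$, we obtain $E\{\log(Z\q_\K/\q^0_\K)\}\le\Delta+C\kappa^{-1/2}$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ now bounds the left side of (\ref{eq:hell}) by $Z\Delta+C\kappa^{-1/2}$. This proves both assertions. \eop

\subsection{Reduction to a Local Problem}\label{app:local}

Let $\eta>0$ be small, let $\kappa$ be large in terms of $\eta$, and put $A=\eta\sqrt\kappa$ and $T_0=1/(\eta A^2)$. Around a point $r_0=\sinh s_0$, introduce the coordinates
\[
r=\sinh\big(s_0+x/\sqrt{2\kappa}\big),\qquad t=\|\bw\|=\sinh\big(s_0+y/\sqrt{2\kappa}\big),\qquad T=\K/\kappa .
\]
Let $\varpi(y)\,dy$ be the image of $(1+\|\bw\|^2)^{-1}d\bw$. Then $\varpi(0)$ is of order $\kappa^{-1/2}$, and $\varpi(y)/\varpi(0)=1+O(\eta)$ for complex $|y|\le10A$.

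Let $p_T(y|x)$ be the conditional density of $y$. Let $\mu$ be the law of $x$ under $F$, and $q_T$ the density of $y$ given $T$, both multiplied by $Z/\varpi(0)$. We regard $\Phi$ as a function of $x$, and write $\phi_T(s)=\sqrt{T/2\pi}\,e^{-Ts^2/2}$.

\begin{lemma}\label{lem:local}
The point $r_0$ can be chosen in the middle third of $[r_1,r_2]$ so that the following hold for $T\ge T_0$, with constants independent of $\eta$.

(a) For complex $|x|,|y|\le10A$, with holomorphic error terms,
\[
p_T(y|x)=(1+O(\eta))\,\phi_T(y-x)\exp O\big(T|y-x|^3/\sqrt\kappa\big).
\]

(b) For complex $|y|\le3A$, the contribution to $q_T(y)$ of inputs with $|x|>9A$ is holomorphic and $O(e^{-cTA^2})$. This holds for every admissible input.

(c) Unit intervals in $[-9A,9A]$ have $\mu$-mass at most $C$. For real $|y|\le A$, $|\log q_T(y)|\le C(1+T)$. For $|x_0|\le2A$ and real $\omega$,
\begin{gather}\label{eq:start}
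\Big|\int_{-9A}^{9A}e^{i\omega x-(x-x_0)^2/2}\,(d\mu-dx)\Big|\le C\sqrt\eta\,e^{C\omega^2}.
\end{gather}

(d) There is a function $V_0$, holomorphic and $O(\eta)$ on $|x|\le\sqrt\eta A$, such that
\[
\Phi(x)=V_0(x)+\int_{T_0}^\infty e^{-T}\int_{-A}^Ap_T(y|x)\log q_T(y)\,dy\,dT .
\]
\end{lemma}

Before the proof, we record two consequences of (a). With $s=y-x$,
\begin{align}
|p_T(y|x)|&\le C\sqrt T\exp\big(-\tfrac14T(\Re s)^2+\tfrac12T(\Im s)^2+CT|\Im s|^3/\sqrt\kappa\big),\label{eq:strip}\\
|p_T(y|x)-\phi_T(s)|&\le C\eta\sqrt T\,e^{-T|s|^2/5}\qquad\text{if }|\Im s|\le\tfrac12|\Re s| .\label{eq:cone}
\end{align}
The last term in the exponent of (\ref{eq:strip}) is at most $C\eta T(\Im s)^2$, and it is $O(1)$ if $|\Im s|\le1$ and $T\le\sqrt\kappa$. We also define
\[
D(a,H)=\{z:|\Im z|<\min(H,(a-|\Re z|)/2)\},\qquad D(a)=D(a,\infty).
\]
For $z\in D(a,H)$, the \emph{path through $z$} is obtained from a real interval by replacing $[-a,a]$ with the two segments joining $z$ to $\pm a$. Its slope is at most $1/2$, so (\ref{eq:cone}) applies between $z$ and all of its points.

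\emph{Proof}: Let $v_1$ be the first coordinate of a uniform unit vector in $\mathbb C^n$. By (\ref{eq:channel}), the conditional density of $t$ is
\begin{gather}\label{eq:radial}
\frac{2\K^nt^{2n-1}}{(n-1)!\,(1+r^2)}\,e^{-\K\frac{(t-r)^2}{1+r^2}}\,
E\Big\{\exp\Big(-\K\,\frac{2rt(1-\Re v_1)+r^2t^2(1-|v_1|^2)}{1+r^2}\Big)\Big\}.
\end{gather}
The phase of $v_1$ is uniform. The variable $1-|v_1|^2$ vanishes if $n=1$ and has density $(n-1)s^{n-2}$ on $[0,1]$ otherwise. Laplace's method at $v_1=1$ shows that (\ref{eq:radial}) equals
\[
\sqrt\K\,b(r,t)\,(1+O(1/\K))\,e^{-\K(t-r)^2/(1+r^2)}
\]
uniformly in a complex neighborhood of $(r_0,r_0)$. Here $b$ is holomorphic and $b(r,r)=(\pi(1+r^2))^{-1/2}$. Since $\K\ge\eta^{-3}$, the change of coordinates gives (a).

In (b), the expectation in (\ref{eq:radial}) has modulus at most one and $\Re(t-r)^2\ge c\eta^2$. The contribution is therefore at most $C\K^ne^{-c\K\eta^2}$. Now use $\K\eta^2=TA^2\ge1/\eta$.

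For (c), there are at least $c/\eta$ choices of $r_0$ for which the windows $|y|\le10A$ are disjoint. By (\ref{eq:hell}), for one of them and some $T_*\in[2,3]$,
\[
\int_{-10A}^{10A}\Big(\sqrt{q_{T_*}(y)}-\sqrt{\varpi_1(y)}\Big)^2dy\le C\eta,
\]
where $\varpi_1=1+O(\eta)$ is the correspondingly normalized radial density of $\q^0$. Hence $\int|q_{T_*}-1|\le C\sqrt\eta$ on each unit interval, which with (a) bounds the local mass of $\mu$. Then (b) and (\ref{eq:cone}) give $q_{T_*}=\phi_{T_*}*\mu+O(\eta)$ on $[-3A,3A]$. The test function in (\ref{eq:start}) is the convolution of $\phi_{T_*}$ with a Gaussian of modulus at most $Ce^{C\omega^2-(x-x_0)^2/2}$. This proves (\ref{eq:start}).

Taking $\omega=0$ shows that $\mu([x_0-C,x_0+C])\ge1$ for $|x_0|\le2A$. The two mass bounds, with (a) and (b), give $e^{-C(1+T)}\le q_T(y)\le C\sqrt{1+T}$ for $|y|\le A$.

For (d), write
\[
\Phi=E\big\{\log[(1+r_0^2)Z\q_\K(\bw)]\,\big|\,r\big\}+\log\frac{1+r^2}{1+r_0^2}-\Delta .
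\]
The last two terms are $O(\eta)$. On the event $\{T\ge T_0,\,|y|\le A\}$, the logarithm in the expectation is $\log q_T(y)$ plus a holomorphic function of $y$ of size $O(\eta)$. The latter contributes $O(\eta)$, as is seen by integrating along the path through $x\in D(A)$. On the complementary event, either $\K\le\eta^{-3}$ or $|t-r_0|\ge c\eta$, while $|r-r_0|\le C\eta^{3/2}$. By (\ref{eq:logq}) and (\ref{eq:fcomplex}), this event contributes a holomorphic function bounded by $C(\eta)/\kappa$. \eop

From now on, measures are restricted to $[-9A,9A]$. By (c), (d) and (\ref{eq:strip}),
\begin{gather}\label{eq:Phibd}
|\Phi(z)|\le C\qquad\text{for }|z|\le\sqrt\eta A,\ |\Im z|\le1 .
\end{gather}

\subsection{Flat Measures and Contour Estimates}\label{app:tools}

We fix, in this order, a small $\beta$, a large $B$, a large $M$, a large $S_0$, a small $\eta$, and a large $\kappa$. Each is chosen in terms of its predecessors. Until the last line of Appendix \ref{app:final}, the constants $c,C$ do not depend on these parameters. For a level $S\in[S_0,\eta A]$, put
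\begin{gather*}
\Omega=\frac1M,\quad T_1=\frac1{M^3S},\quad Y=10M^2S,\quad \Lambda=\ell^2=M^5S,\quad J=\lceil10S\rceil,\quad R=\frac{\ell\Omega}{20}.
\end{gather*}
A quantity is \emph{negligible} if it is $O(e^{-cMS})$. The symbols $\lesssim$ and $O^*(\cdot)$ allow a factor polynomial in $S$, which may depend on $\beta,B,M$ but not on $\eta,\kappa$. We work around centers $|x_0|\le\sqrt\eta A/2$, and usually translate the center to $0$. All windows below fit inside the domains of Lemma \ref{lem:local}, because $\Lambda\le M^5\eta A$.

A real measure $\nu$ is called \emph{$S$-flat at $x_0$} if
\begin{gather}\label{eq:flat}
\Big|\int_{|x-x_0|\le S}e^{i\omega x-(x-x_0)^2/2}\,d\nu(x)\Big|\le e^{|\omega|-S}\qquad\text{for all real }\omega .
\end{gather}
We say that \emph{$\cH(S)$ holds at $x_0$} if there is a function $\rho$ with the following properties. It is holomorphic on $|z-x_0|\le10\Lambda$, real on the real axis, and satisfies $|\log\rho|\le\beta/10$. Moreover, $\mu-\rho\,dx$ is $S$-flat at every point within $5\Lambda$ of $x_0$.

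We use the cutoff $\chi_a(x)=\pi^{-1/2}\int_{-a}^ae^{-(x-x_1)^2}dx_1$.

\begin{lemma}\label{lem:fourier}
(a) Let $f$ be holomorphic on the rectangle $|\Re z|\le a$, $|\Im z|\le\tau$, where $\tau\ge1/2$. Suppose that $|f|\le b_1$ on the rectangle and $|f|\le b_2$ on its vertical sides. Then $\hat f(\omega)=\int_{-a}^af(x)e^{i\omega x}dx$ satisfies $|\hat f(\omega)|\le2ab_1e^{-\tau|\omega|}+2\tau b_2$. For $|x|\le a-1$ and $W>0$,
\[
\Big|f(x)-\frac1{2\pi}\int_{-W}^W\hat f(\omega)e^{-i\omega x}d\omega\Big|\le C\big(ab_1e^{-\tau W}+\tau b_2\big).
\]

(b) Let $\nu$ have variation at most $C$ on unit intervals and be $S$-flat on $[-a,a]$, where $1\le a\lesssim1$. Let $1/2\le\tau\le1$, and let $f$ be holomorphic with $|f|\le1$ on $|\Re z|\le a+2S$, $|\Im z|\le\tau$. Then $\big|\int_{|x|\le a+S}f\chi_a\,d\nu\big|\lesssim e^{-\tau S}$.
\end{lemma}

\emph{Proof}: For the first bound in (a), move the path to the upper or lower side of the rectangle. For the second, write the truncated inverse transform as $\int_{-a}^af(x')\frac{\sin W(x'-x)}{\pi(x'-x)}dx'$. Move the two exponentials in the sine to opposite sides, which leaves the residue $f(x)$.

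For (b), fix $x_1$ in the integral defining $\chi_a$. Apply (a) to $f(z)e^{-(z-x_1)^2/2}$ on the rectangle of half-length $S+1$ centered at $x_1$, with $W=4S$. Integrate the result against $e^{-(x-x_1)^2/2}d\nu$ over $|x-x_1|\le S$. Up to $O^*(e^{-2S})$, we obtain the bound
\[
O^*(1)\int_{-4S}^{4S}e^{-\tau|\omega|}\min\{1,e^{|\omega|-S}\}\,d\omega\lesssim e^{-\tau S}.
\]
The range $|x-x_1|>S$ is negligible. Now integrate over $x_1$. \eop

\begin{lemma}\label{lem:path}
Let $a\le b$. Let $f$ be bounded on $D(a,H)\cup[-b,b]$ and holomorphic on $D(a,H)$. Let $\mathcal Wf(z)$ denote either $\int_{-b}^bp_T(z|x)f(x)dx$ or $\int_{-b}^bp_T(y|z)f(y)dy$. If $z\in D(a,H)\cup[-b,b]$ and $T(b-|\Re z|)^2\ge B$, then
\[
|\mathcal Wf(z)-f(z)|\le C(\eta+e^{-cB})\sup|f|+C\,{\rm osc}(f)\min\Big\{1,\frac1{d\sqrt T}\Big\},
\]
where $d$ is the distance from $z$ to the complement of $D(a,H)$.
\end{lemma}

\emph{Proof}: Integrate along the path through $z$, or along $[-b,b]$ if $z$ is real. By (\ref{eq:cone}), replacing $p_T$ by $\phi_T$ costs $C\eta\sup|f|$. The integral of $\phi_T(\cdot-z)$ along the path is $1+O(e^{-cB})$. Finally, Schwarz's lemma gives $|f(z')-f(z)|\le{\rm osc}(f)\min\{1,|z'-z|/d\}$. \eop

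We will also separate the deep fades and the distant outputs. For $T_0\le T'\le1$ and $2\Lambda\le b\le50\Lambda$, Lemma \ref{lem:local}(d) can be written as
\begin{gather}\label{eq:window}
\Phi(x)=V(x)+\int_{T'}^\infty e^{-T}\int_{-b}^bp_T(y|x)\log q_T(y)\,dy\,dT .
\end{gather}
The function $V$ is holomorphic on $D(b-\Lambda)$, where it satisfies
\begin{gather}\label{eq:V}
|V(z)|\le C\big(\eta+\Lambda^{-2}+T'e^{T'(\Im z)^2}\big).
\end{gather}
Indeed, (\ref{eq:strip}) and Lemma \ref{lem:local}(c) bound the part $T\le T'$ by the last term. By (\ref{eq:cone}), the part $|y|>b$ is at most $C\int_0^\infty(1+T)e^{-cT\Lambda^2}dT$.

\subsection{Action of the Channel on Wave Packets}\label{app:packets}

Let $H_j$ be the orthonormal Hermite functions, $\xi=x/\ell$, and $\psi_j(x)=e^{i\omega x}H_j(\xi)$. Their generating function is
\[
\Psi_z(x)=\sum_{j\ge0}\frac{z^j}{\sqrt{j!}}\psi_j(x)=\pi^{-1/4}\exp\big(i\omega x-\xi^2/2+\sqrt2z\xi-z^2/2\big).
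\]
Recall that $|H_j|\le1$ on the real line. For $j\le J$, we have
\begin{gather}\label{eq:herm}
|H_j(\zeta)|\le e^{3J-(\Re\zeta)^2/4+(\Im\zeta)^2},\qquad |H_j(\zeta)|\le C\ \text{ if }|\Im\zeta|\le1/\ell .
\end{gather}
The first bound holds for $e^{-i\omega x}\Psi_z$ when $|z|\le\sqrt J$, and passes to $H_j$ by Cauchy's formula on $|z|=\sqrt J$. The second follows from Taylor's series, since the recurrence for $H_j'$ gives $|H_j^{(k)}|\le(2(j+k))^{k/2}$ on the real line. For a sequence $\mathbf c=(c_j)$, put $\|\mathbf c\|^2=\sum_{j\le J}e^{-j}|c_j|^2$.

If $\cH(S)$ holds at $0$, define $\bar q_T(y)=\int_{-4\Lambda}^{4\Lambda}p_T(y|x)\rho(x)dx$. By Lemma \ref{lem:path},
\begin{gather}\label{eq:qbar}
|\bar q_T-1|\le C\beta\qquad\text{on }D(3\Lambda),\ \text{for }T\ge T_1 .
\end{gather}

\begin{lemma}\label{lem:packet}
Consider either of the following two cases.

(a) $\cH(S)$ holds at $0$, $\Omega\le|\omega|\le3S$, $k_0=\int_{|\omega|/B}^{10S}e^{-T-\omega^2/T}dT$, and
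\[
\cL f(x)=\int_{T_1}^{10S}e^{-T}\int_{-3\Lambda}^{3\Lambda}\frac{p_T(y|x)}{\bar q_T(y)}\int_{-\Lambda}^{\Lambda}p_T(y|x')f(x')\,dx'\,dy\,dT .
\]

(b) $S\le T\le S+1$, $|\omega|\le3S$, $k_0=e^{-\omega^2/2T}$, and $\cL f(x)=\int_{-\Lambda}^\Lambda p_T(y|x)f(y)\,dy$.

Let $\nu$ be a measure on $[-4\Lambda,4\Lambda]$ with total variation $O^*(1)$. Put $c_j=\int\psi_j\,d\nu$ and $c'_j=\int\cL\psi_j\,d\nu$. Then
\[
\|\mathbf c'-k_0\mathbf c\|\le\tfrac15k_0\|\mathbf c\|+O^*\big(k_0e^{-5S}+e^{-10S}\big).
\]
\end{lemma}

Note that $\frac12e^{-2|\omega|}\le k_0\le1$ in case (a), as is seen by restricting the integral to $T\ge|\omega|$.

\emph{Proof}: \emph{1) One Gaussian integral.} Let $T_1\le T\le10S$, $|z|\le R$ and $|\xi|\le2R$, with $x$ and $z$ complex. Let $f$ be holomorphic and bounded on $|s|\le2Y$. Consider
\[
\mathcal I=\int_{-Y}^Yp_T(x|x+s)\frac{\Psi_z(x+s)}{\Psi_z(x)}f(s)\,ds,
\]
or the same integral with $p_T(x+s|x)$. By Lemma \ref{lem:local}(a), the integrand is $(1+O(\eta))\phi_T(s)e^{i\omega s+\mathcal E(s)}f(s)$, where
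\[
|\mathcal E(s)|\le\frac{\Omega|s|}5+\frac{|s|^2}{2\ell^2}+\frac{CT|s|^3}{\sqrt\kappa}\le\frac{\Omega|s|}5+\frac{T|s|^2}{100}.
\]
Move the path to $s=v+i\tau\,{\rm sgn}\,\omega$, with $\tau=\min\{|\omega|/T,Y/2\}$. Since $\Omega\le TY/10$, the vertical sides contribute $O^*(e^{-TY^2/3})\sup|f|$, which is negligible.

Suppose first that $T\ge\max\{|\omega|,\Omega\}/B$. On the new path, $\phi_T(s)e^{i\omega s}=e^{-\omega^2/2T}\phi_T(v)$. We have $|s|\le B+|v|$ and $T^{-1}\le BM$, and both $T/\sqrt\kappa$ and $Y/\sqrt\kappa$ are $O(M^2\eta^2)$. Hence $|\mathcal E|\le M^{-1/3}(1+Tv^2)$. If $|f-1|\le\alpha\le1$, it follows that
\begin{gather}\label{eq:mainrange}
\mathcal I=e^{-\omega^2/2T}\big(1+O(\alpha+M^{-1/3})\big).
\end{gather}
The negligible terms have been absorbed, since $\omega^2/2T\le3BS/2$.

Suppose next that $|\omega|\ge\Omega$ and $T\le|\omega|/B$. Then $\tau\ge B$ and $\Omega\le T\tau\le|\omega|$. Integration in $v$ gives
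\begin{gather}\label{eq:lowrange}
\frac{|\mathcal I|}{\sup|f|}\le C\exp\Big(\frac{51T\tau^2}{100}-|\omega|\tau+\frac{\Omega\tau}5+\frac{\Omega^2}{49T}\Big)+Ce^{-cMS}\le Ce^{-B|\omega|/4}.
\end{gather}

\emph{2) The symbol.} In $\cL\Psi_z(x)/\Psi_z(x)$, restrict each spatial integration to displacements in $[-Y,Y]$. This defines a holomorphic function $k(\xi,z)$ on $|\xi|,|z|\le R$. In case (b), (\ref{eq:mainrange}) applies directly.

In case (a), we apply step 1 twice, using the inner integral divided by $\bar q_T$ as the amplitude of the outer one. By (\ref{eq:qbar}) and (\ref{eq:mainrange}), the range $T\ge|\omega|/B$ contributes $k_0(1+O(\beta+M^{-1/3}))$. By (\ref{eq:lowrange}), the rest is at most $C(|\omega|/B)e^{-B|\omega|/2}\le Ck_0/B$.

In both cases, $|k/k_0-1|\le1/10$. Thus
\[
k(\xi,z)=k_0\Big(1+\sum_{a,b\ge0}k_{ab}\xi^az^b\Big),\qquad|k_{ab}|\le\tfrac1{10}R^{-a-b}.
\]

\emph{3) Hermite expansion.} Let $|z|=\sqrt J$, and let $|x|\le4\Lambda$ be real. Then $|\Psi_z(x)|\le e^{3J-\xi^2/4}$, and the restriction of the displacements causes a negligible error in $\cL\Psi_z$. We claim that
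\begin{gather}\label{eq:symbol}
\cL\Psi_z=k_0\Big(1+\sum_{a\le J,\ b\ge0}k_{ab}\xi^az^b\Big)\Psi_z+O(e^{-J}).
\end{gather}
For $|\xi|\le R/2$, the omitted terms are at most $(|\xi|/R)^Je^{3J-\xi^2/4}\le e^{3J}(2J/R^2)^{J/2}\le e^{-J}$. For $|\xi|\ge R/2$, both $\cL\Psi_z$ and the displayed main term are negligible, since $2Y\le R\ell/4$ and $R^2=M^3S/400$.

Let ${\sf D}H_j=\sqrt j\,H_{j-1}$. Extracting coefficients in (\ref{eq:symbol}) gives, for $j\le J$,
\[
\cL\psi_j=k_0e^{i\omega x}\Big(H_j+\sum_{a\le J,\ b\le j}k_{ab}\,\xi^a{\sf D}^bH_j\Big)+O(e^{-J}).
\]
Only indices up to $2J$ occur. On these indices, ${\sf D}$ and $\xi=({\sf D}+{\sf D}^\dagger)/\sqrt2$ have norm at most $4\sqrt J$ after conjugation by the weights $e^{\pm j/2}$. The double sum therefore has weighted norm at most $\frac1{10}(1-4\sqrt J/R)^{-2}\le\frac15$. Integrate against $\nu$. Since $|c_j|\lesssim1$, the indices between $J$ and $2J$ contribute $O^*(k_0e^{-J/2})$, and the lemma follows. \eop

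\subsection{Exponential Flatness of the Optimal Input}\label{app:flat}

\subsubsection{Improvement at High Frequencies}

The next lemma is the only place in the induction where the Kuhn-Tucker condition is used.

\begin{lemma}\label{lem:high}
If $\cH(S)$ holds at $0$, then $\Phi(0)\lesssim e^{-1.18S}$ and
\begin{gather}\label{eq:high}
\Big|\int e^{i\omega x-x^2/2\ell^2}d\mu(x)\Big|\lesssim e^{|\omega|-1.18S}\qquad\text{for }|\omega|\ge\Omega .
\end{gather}
\end{lemma}

\emph{Proof}: Let $\nu$ be $\mu-\rho\,dx$ restricted to $[-4\Lambda,4\Lambda]$. We have $\Phi\ge0$, and $\Phi=0$ on the support of $\mu$. Hence (\ref{eq:Phibd}) and Lemma \ref{lem:fourier}(b) give
\begin{gather}\label{eq:L1}
\int_{-\Lambda}^\Lambda\Phi\,dx\le-C\int_{|x|\le2\Lambda+S}\Phi\chi_{2\Lambda}\,d\nu\lesssim e^{-S}.
\end{gather}
Define
\[
c_j(\omega)=\int\psi_j\,d\nu,\qquad d_j(\omega)=\int_{-\Lambda}^\Lambda\psi_j\Phi\,dx,\qquad G(x)=\sum_{j\le J}e^{-j}H_j(x/\ell)^2 .
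\]
By (\ref{eq:herm}) and Lemma \ref{lem:fourier}(b),
\begin{gather}\label{eq:cj}
|c_j(\omega)|\lesssim e^{\tau(|\omega|-S)},\qquad j\le J,\quad 1/2\le\tau\le1 .
\end{gather}
Apply Lemma \ref{lem:fourier}(a) to $H_j(z/\ell)\Phi(z)$ with $a=\Lambda$, $\tau=1$ and $W=3S$. Integrate against $e^{-j}H_j\,d\nu$ and sum over $j\le J$. Since $\Phi\,d\nu=-\Phi\rho\,dx$, we obtain
\begin{gather}\label{eq:energy}
\int_{-3S}^{3S}\sum_{j\le J}e^{-j}\,\overline{c_j}\,d_j\,d\omega+2\pi\int_{-\Lambda}^\Lambda G\Phi\rho\,dx=O^*(e^{-3S}).
\end{gather}
By (\ref{eq:L1}), (\ref{eq:cj}) and the Cauchy--Schwarz inequality, the frequencies $|\omega|\le\Omega$ contribute in modulus at most
\begin{gather}\label{eq:low}
O^*(e^{-S})\int_{-\Lambda}^\Lambda\sqrt G\,\Phi\,dx\le\int_{-\Lambda}^\Lambda G\Phi\,dx+O^*(e^{-3S}).
\end{gather}

For the other frequencies, we linearize (\ref{eq:window}) with $T'=T_1$ and $b=3\Lambda$. For $|y|\le3\Lambda$ and $T_1\le T\le10S$, let $v_T=q_T/\bar q_T-1$. Up to a negligible error, $v_T=\bar q_T^{-1}\int p_T(y|x)d\nu(x)$. By (\ref{eq:strip}) and Lemma \ref{lem:fourier}(b) with $\tau^2=7/8$,
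\[
v_T^2\lesssim e^{-1.87S+7T/8}.
\]
Moreover, $|\log(1+v_T)-v_T|\lesssim v_T^2$. For $|v_T|\le1/2$ this is Taylor's bound, and otherwise it follows from $|\log q_T|\le C(1+T)$. Write $\Phi=\Phi_1+\Phi_2+\Phi_3$, where
\begin{align*}
\Phi_1(x)&=V(x)+\int_{T_1}^{10S}e^{-T}\int_{-3\Lambda}^{3\Lambda}p_T(y|x)\log\bar q_T(y)\,dy\,dT,\\
\Phi_2(x)&=\int_{T_1}^{10S}e^{-T}\int_{-3\Lambda}^{3\Lambda}\frac{p_T(y|x)}{\bar q_T(y)}\int p_T(y|x')\,d\nu(x')\,dy\,dT .
\end{align*}
We treat the three terms in turn, for $\Omega\le|\omega|\le3S$.

By (\ref{eq:V}), (\ref{eq:qbar}) and Lemma \ref{lem:path}, $|\Phi_1(z)|\le Ce^{T_1(\Im z)^2}$ on $D(2\Lambda)$. Moving the path to height $\pm M^2S/2$ bounds $\int_{-\Lambda}^\Lambda\psi_j\Phi_1$ by $e^{-MS/2+MS/4+O(S)}$, which is negligible. The same shift shows that $\int\psi_0\rho\,dx$ is negligible.

By Fubini's theorem, $\int_{-\Lambda}^\Lambda\psi_j\Phi_2=\int\cL\psi_j\,d\nu$, with $\cL$ as in Lemma \ref{lem:packet}(a). The real part of the contribution of $\Phi_2$ to the integrand in (\ref{eq:energy}) is therefore at least $\frac45k_0\|\mathbf c\|^2-O^*(e^{-5S})$.

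The remainder $\Phi_3$ consists of the quadratic errors, the negligible errors, and the range $T>10S$. For $|\Im z|\le1/2$ and $|\Re z|\le\Lambda$, (\ref{eq:strip}) gives
\[
|\Phi_3(z)|\lesssim\int_0^{10S}e^{-T+T/8}\,e^{-1.87S+7T/8}\,dT+e^{-8S}\lesssim e^{-1.87S}.
\]
Hence $|\int_{-\Lambda}^\Lambda\psi_j\Phi_3|\lesssim e^{-|\omega|/2-1.87S}$ by Lemma \ref{lem:fourier}(a). With (\ref{eq:cj}) at $\tau=1/2$, the contribution of $\Phi_3$ is $O^*(e^{-2.37S})$.

Combining these estimates with (\ref{eq:energy}) and (\ref{eq:low}) yields
\[
\int_{\Omega\le|\omega|\le3S}e^{-2|\omega|}\|\mathbf c(\omega)\|^2d\omega+\int_{-\Lambda}^\Lambda G\Phi\,dx\lesssim e^{-2.37S}.
\]
Near $0$, we have $G\ge c$, $\Phi\ge0$ and $|\Phi'|\le C$. Thus $\Phi(0)^2\lesssim e^{-2.37S}$. Since $dc_0/d\omega=i\ell c_1/\sqrt2$, the Sobolev inequality on unit intervals gives $|c_0(\omega)|^2\lesssim e^{2|\omega|-2.37S}$ for $\Omega\le|\omega|\le3S$. This proves (\ref{eq:high}) in that range. For $|\omega|>3S$, (\ref{eq:high}) follows from the local mass bound. \eop

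\subsubsection{Reconstruction of the Analytic Density}

Let $\psi_{x_1,\omega}(x)=e^{i\omega x-(x-x_1)^2/2\ell^2}$ and $\Pi(x)=\frac{\sin\Omega x}{\pi x}e^{-x^2/4\ell^2}$. Fourier inversion gives, for a Schwartz function $f$,
\begin{gather}\label{eq:stft}
f=\frac1{2\pi^{3/2}\ell}\iint\langle f,\psi_{x_1,\omega}\rangle\,\psi_{x_1,\omega}\,dx_1\,d\omega,
\end{gather}
and the part $|\omega|\le\Omega$ of this integral is $\Pi*f$. For $f=e^{i\omega_0x-(x-x_0)^2/2}$, a Gaussian integration gives
\begin{gather}\label{eq:overlap}
|\langle f,\psi_{x_1,\omega}\rangle|\le Ce^{-(x_1-x_0)^2/4\ell^2-(\omega-\omega_0)^2/4}.
\end{gather}

\begin{lemma}\label{lem:step}
If $\cH(S)$ holds throughout $[-100\Lambda,100\Lambda]$, then $\cH(1.1S)$ holds at $0$.
\end{lemma}

\emph{Proof}: \emph{1) The low-frequency part.} Let $g=\Pi*\mu$ and $S_1=1.15S$. Since $\int f\,d(\mu-g\,dx)=\int(f-\Pi*f)\,d\mu$, it follows from (\ref{eq:high}), (\ref{eq:stft}) and (\ref{eq:overlap}) that
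\begin{gather}\label{eq:gflat}
\mu-g\,dx\ \text{ is $S_1$-flat on }[-80\Lambda,80\Lambda].
\end{gather}
We next show that
\begin{gather}\label{eq:gbd}
|\log g(z)|\le\beta/5\qquad\text{for }|\Re z|\le90\Lambda,\ |\Im z|\le MS/10 .
\end{gather}
Take the function $\rho$ given by $\cH(S)$ at $\Re z$. In $g(z)=\int\Pi(z-x)d\mu(x)$, the range $|x-\Re z|>3\Lambda$ is negligible. On $|\Im x|\le1$, we have $|\Pi(z-x)|\le Ce^{S/5}$, so $\mu-\rho\,dx$ contributes $O^*(e^{-4S/5})$ by Lemma \ref{lem:fourier}(b). The measure $\rho\,dx$ contributes $\rho(z)$ up to a negligible error. To see this, move the path to the horizontal line through $z$, and apply Lemma \ref{lem:fourier}(a) to $\rho(z+s)e^{-s^2/4\ell^2}$ with $\tau=M^2S$ and $W=\Omega$. This proves (\ref{eq:gbd}).

\emph{2) An approximate equation for $g$.} Use (\ref{eq:window}) with $T'=B/\Lambda^2$ and $b=50\Lambda$. Then (\ref{eq:V}) gives $|V|\le\beta/200$ on $D(49\Lambda)$.

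Let $\chi$ be $\chi_{70\Lambda}$ restricted to $|x|\le70\Lambda+S_1$, and put $\sigma=\mu-\chi(\mu-g\,dx)$. Define $e_T(y)$ as $\int_{|x|>60\Lambda}p_T(y|x)d\sigma(x)$ plus the term in Lemma \ref{lem:local}(b). By (\ref{eq:cone}), $e_T$ is holomorphic and $O(e^{-cB})$ on $D(50\Lambda)$ for $T\ge T'$. For a function $\varphi$ on $[-60\Lambda,60\Lambda]$ with $|\varphi|\le\beta$, define
\begin{align*}
q_T^\varphi(y)&=e_T(y)+\int_{-60\Lambda}^{60\Lambda}p_T(y|x)e^{\varphi(x)}dx,\\
\Phi^\varphi(z)&=V(z)+\int_{T'}^\infty e^{-T}\int_{-50\Lambda}^{50\Lambda}p_T(y|z)\log q_T^\varphi(y)\,dy\,dT .
\end{align*}
Suppose that $\varphi$ is also holomorphic, with $|\varphi|\le\beta$, on a domain $D=D(a,H)$ with $a\le40\Lambda$. Lemma \ref{lem:path} gives $|q_T^\varphi-1|\le C\beta$ on $D\cup[-50\Lambda,50\Lambda]$. A second application shows that $\Phi^\varphi$ is holomorphic on $D$ with $|\Phi^\varphi|\le1$. At points whose distance from the complement of $D$ is at least $B$, the two applications give
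\begin{gather}\label{eq:BA}
|\varphi-\Phi^\varphi|\le|V|+C\Big(\eta+e^{-cB}+T'+\frac1B\int_0^\infty\frac{e^{-T}}{\sqrt T}\,dT\Big)\le\frac\beta{100}.
\end{gather}

For real $|y|\le50\Lambda$, the difference $q_T-q_T^{\log g}$ equals $\int p_T(y|x)\chi\,d(\mu-g\,dx)$ up to a negligible error when $T'\le T\le S_1$. By (\ref{eq:gflat}) and Lemma \ref{lem:fourier}(b), it is $O^*(e^{-S_1+T/2})$. For $T\ge S_1$, the logarithms of both densities are $O(1+T)$. Hence $|\Phi-\Phi^{\log g}|\lesssim e^{-S_1}$ on $(-40\Lambda,40\Lambda)$. Lemma \ref{lem:high}, applied at each point of this interval, now gives $|\Phi^{\log g}|\lesssim e^{-S_1}$ there.

Let $j_0=\lceil S\rceil$. By (\ref{eq:gbd}), $|\Phi^{\log g}|\le1$ on $D(40\Lambda,MS/10)$. Apply the two-constants theorem on half-discs of radius $MS/10$. From a point at height at most $(j_0+1)B$ above the center, the arc has harmonic measure less than $0.01$. Therefore,
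\begin{gather}\label{eq:resid}
|\Phi^{\log g}|\lesssim e^{-1.13S}\qquad\text{on }D(30\Lambda,(j_0+1)B).
\end{gather}

\emph{3) The iteration.} For $0\le j\le j_0$, define
\[
D_j=D(30\Lambda-3jB),\qquad D_j'=D\big(30\Lambda-3jB,\,(j_0+1-j)B\big).
\]
In each family, a domain is at distance at least $B$ from the complement of its predecessor. Set $\varphi_0=0$ on $D_0$ and $\varphi_{j+1}=\varphi_j-\Phi^{\varphi_j}$ on $D_{j+1}$. On the rest of $[-60\Lambda,60\Lambda]$, each $\varphi_j$ is set equal to $\log g$. By (\ref{eq:BA}) and induction, $\varphi_j$ is holomorphic with $|\varphi_j|\le\beta/100$ on $D_j$. It is real on the real axis.

Let $\epsilon_j=\sup_{D_j'}|\varphi_j-\log g|$, so that $\epsilon_0\le\beta$. Consider $\varphi=\log g+\lambda(\varphi_j-\log g)$, for complex $\lambda$ within distance $\beta/(2\epsilon_j)$ of $[0,1]$. This function is bounded by $\beta$ on $D_j'\cup[-60\Lambda,60\Lambda]$. On $D'_{j+1}$, the expression $\varphi-\Phi^\varphi$ is holomorphic in $\lambda$ and obeys (\ref{eq:BA}). By Cauchy's estimate, its values at $\lambda=0$ and $\lambda=1$ differ by at most $\epsilon_j/50$. These values are $\log g-\Phi^{\log g}$ and $\varphi_{j+1}$. With (\ref{eq:resid}), we get
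\[
\epsilon_{j+1}\le\epsilon_j/50+O^*(e^{-1.13S}),\qquad\text{and hence}\qquad\epsilon_{j_0}\lesssim e^{-1.13S}.
\]
The domain $D_{j_0}$ contains the disc $|z|\le11\Lambda$. By (\ref{eq:gflat}), the function $e^{\varphi_{j_0}}$ satisfies all requirements of $\cH(1.1S)$ at $0$, once $S_0$ is large enough to absorb the polynomial factors. \eop

\begin{proposition}\label{prop:flat}
For some $S_*\in[\eta A/1.1,\eta A]$, $\cH(S_*)$ holds at every $|x_0|\le\sqrt\eta A/4$.
\end{proposition}

\emph{Proof}: If $\eta$ is small in terms of $S_0$, then $\cH(S_0)$ holds with $\rho=1$ at every $|x_0|\le\sqrt\eta A/2$. Indeed, (\ref{eq:start}) gives (\ref{eq:flat}) for $|\omega|\le2S_0$, and the local mass bound gives it for larger $|\omega|$. Apply Lemma \ref{lem:step} as long as $1.1S\le\eta A$. Each step removes $100M^5S$ from both ends of the interval of centers. The levels grow geometrically, so the total loss at each end is at most $1100M^5\eta A\le\sqrt\eta A/4$. \eop

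\subsection{Proof of Theorem \ref{thm:lower}}\label{app:final}

Let $S=\min\{\frac1{40}\log(1/\eps),S_*/2\}$. Since $\eps\le1/\kappa$, we have $S\ge S_0$ for large $\kappa$. Define $\mu'$ and $q_T'$ from $F'$ with the same coordinates and normalization as for $F$.

By (\ref{eq:kt}) and (\ref{eq:gap}), $D(Q'\|Q)\le\eps$. Relative entropy dominates the squared Hellinger distance, so for some $T\in[S,S+1]$,
\[
\int_{-3A}^{3A}\Big(\sqrt{q'_T}-\sqrt{q_T}\Big)^2dy\le Ce^S\sqrt\kappa\,\eps\le Ce^S\sqrt\eps\le Ce^{-19S}.
\]
Hence $q_T'$, like $q_T$, has bounded integrals on unit intervals. It follows that $\mu'$ has bounded mass on unit intervals in $[-2A,2A]$, and that $\int|q_T'-q_T|\lesssim e^{-9.5S}$ on each window of radius $\Lambda$ in that range.

At any center $|x_1|\le\sqrt\eta A/2$, apply Lemma \ref{lem:packet}(b) to the restriction of $\mu'-\mu$ to the window of radius $4\Lambda$. Inputs outside this window have a negligible effect, so $\|\mathbf c'\|\lesssim e^{-9.5S}$. Since $k_0\ge e^{-4.5S}$, we obtain $|c_0|\lesssim e^{-5S}$ for $|\omega|\le3S$. Together with the local mass bounds, this gives
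\[
\Big|\int\psi_{x_1,\omega}\,d(\mu'-\mu)\Big|\lesssim e^{|\omega|-3S}\qquad\text{for all real }\omega .
\]
By (\ref{eq:stft}) and (\ref{eq:overlap}), $\mu'-\mu$ is $2S$-flat at every $|x_0|\le\sqrt\eta A/4$. Proposition \ref{prop:flat} then shows that $\mu'-\rho\,dx$ is $S$-flat at each such $x_0$, for a function $\rho$ with values in $[1/2,2]$.

Translate $x_0$ to $0$, and let
\[
f(x)=\Big(1-\frac{S^2x^2}{C_2^2}\Big)\Big(\frac{\sin(Sx/8)}{Sx/8}\Big)^4 .
\]
This is a dilate of a fixed integrable function, and its spectrum lies in $[-S/2,S/2]$. Fourier inversion and (\ref{eq:flat}) give
\[
\Big|\int_{-S}^Sf(x)e^{-x^2/2}\,(d\mu'-\rho\,dx)\Big|\le Ce^{-S/2}.
\]
For a sufficiently large constant $C_2$,
\[
\int_{-S}^Sf(x)e^{-x^2/2}\rho(x)\,dx\ge\frac cS-\frac C{C_2^2S}\ge\frac c{2S}.
\]
Thus $\int_{-S}^Sfe^{-x^2/2}d\mu'>0$. Since $f\le0$ for $|x|\ge C_2/S$, the support of $\mu'$ meets $(x_0-C_2/S,\,x_0+C_2/S)$.

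This holds for every $|x_0|\le\sqrt\eta A/4$, and all of these intervals correspond to magnitudes in $[r_1,r_2]$. The support of $F'$ therefore has at least $c\sqrt\eta AS$ points there. Since $A=\eta\sqrt\kappa$, $S_*\ge\eta^2\sqrt\kappa/1.1$, and $\eta$ has been fixed in terms of $n,r_1,r_2,L_{\max}$, this is at least $c\sqrt\kappa\min\{\log(1/\eps),\sqrt\kappa\}$. \eop

\end{document}
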